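\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a fast-reaction limit]{A short proof of global existence
and of the fast-reaction limit for a cross-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Daus, Desvillettes, and J\"ungel proved the global existence of very weak solutions
and the fast-reaction limit for a three-species reaction-cross-diffusion system.
Both theorems are given a short proof, under weaker hypotheses.
The Laplacian is replaced by a difference quotient of the Neumann heat semigroup,
which turns the system into an ordinary differential equation in $L^\infty$.
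This approximation keeps the duality estimate. It also keeps the entropy inequality,
because the diffusion nonlinearity is a monotone map of the entropy variables.
One compactness lemma then yields both theorems.
\end{abstract}

\maketitle


\section{Introduction}

Weak solutions to systems of the form $\pa_t u=\Delta F(u)+Q(u)$ are usually obtained
from two {\it a priori} bounds, an entropy inequality and a duality estimate
\cite{DLMT15,LeMo17}. For smooth solutions, each of them takes a few lines.
Most of the work goes into an approximate problem that can be solved and that respects
both bounds. We show that, for the system studied by Daus, Desvillettes, and J\"ungel
\cite{DDJ20}, an ordinary differential equation serves this purpose, with no
modification of the nonlinearities or of the entropy.

The system describes three species that diffuse and undergo the reaction
$A\rightleftharpoons B+C$ on a time scale $\eps>0$. Their densities
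$u^\eps=(u_1^\eps,u_2^\eps,u_3^\eps)$ satisfy
\begin{align}
  & \pa_t u_i^\eps = \Delta F_i(u^\eps) + Q_i(u^\eps)
  \quad\mbox{in }\Omega_T=\Omega\times(0,T),\ i=1,2,3, \label{1.eq} \\
  & \na F_i(u^\eps)\cdot\nu=0\quad\mbox{on }\pa\Omega, \qquad
  u_i^\eps(0)=u_i^I\quad\mbox{in }\Omega, \label{1.bic}
\end{align}
where $T>0$ and the open set $\Omega\subset\R^d$, $d\ge1$, is bounded and smooth,
with outer normal $\nu$. The nonlinearities are
\begin{align*}
  & F(s)=\big(f_1(s_1)+f_{12}(s_1,s_2),\ f_2(s_2)+f_{21}(s_1,s_2),\ f_3(s_3)\big), \\
  & Q(s)=\eps^{-1}R(s)\,(-1,1,1), \qquad R(s)=q_1(s_1)-q_2(s_2)q_3(s_3).
\end{align*}
The reaction does not change $u_1^\eps+u_2^\eps$ and $u_1^\eps+u_3^\eps$, and it drives
$R(u^\eps)$ to zero. As $\eps\to0$, one therefore expects the cross-diffusion system
\begin{equation}\label{1.lim}
  \pa_t(u_1+u_j)=\Delta\big(F_1(u)+F_j(u)\big),\quad j=2,3, \qquad
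  q_1(u_1)=q_2(u_2)q_3(u_3).
\end{equation}
The point of \cite{DDJ20} is that \eqref{1.lim} inherits from \eqref{1.eq} the
entropy density
\begin{equation}\label{1.h}
  h(s)=\sum_{i=1}^3\int_1^{s_i}\log q_i(y)dy.
\end{equation}

For linear diffusion and mass-action kinetics, the limit was justified by Bothe, Pierre,
and Rolland \cite{BPR12}. With cross diffusion in \eqref{1.eq}, the only proof known to
us is the one in \cite{DDJ20}. It is built on the implicit time discretization of
\cite{DLMT15}, with truncated reactions and a regularized entropy. The scheme is solved
by inverting $F$ with the Hadamard--L\'evy theorem and by combining $W^{2,p}$ and
$L^\infty$ elliptic estimates with the Leray--Schauder theorem. The limits require a
discrete duality lemma, two versions of the Aubin--Lions lemma, and a second global
inversion argument.

Approximations in space have since been developed for population models of
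Shigesada--Kawasaki--Teramoto (SKT) type. A discrete Laplacian on the one-dimensional
torus was used in \cite{DDD19}, and duality estimates for such discretizations
appear in \cite{BMM21}. In \cite{DiMo21}, the diffusion rates are mollified so that
the entropy is preserved, but on domains with boundary the Laplace form is lost.
Closest to our approach are the papers of Galiano and Velasco \cite{GaVe19,GaVe21}.
They replace the Laplacian in the quadratic SKT model by an integral operator with
kernel depending on $x-y$, and they recover the local model in the limit.
Their entropy inequality in \cite{GaVe19} uses the identity
$\log u_1+\log u_2=\log(u_1u_2)$. Superlinear multispecies systems with nonlocal
diffusion are treated in \cite{HJP26} with the help of discrete chain rules.

We take the idea of a nonlocal approximation from these works and add two observations.
First, the weak cross-diffusion condition of \cite{DDJ20} makes $F$ a monotone function
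of $h'$, so that the entropy inequality holds for every symmetric nonnegative kernel.
Second, if this kernel is the Neumann heat kernel, the boundary condition needs no
separate treatment, and the kernel also provides the compactness.

We write $\R_+=[0,\infty)$ and $\R_+^*=(0,\infty)$, and we set
$$
  P(s)=\sum_{i=1}^3F_i(s)\sum_{i=1}^3s_i\quad\mbox{on }\R_+^3, \qquad
  B_{ij}(s)=\frac{q_i'(s_i)}{q_i(s_i)}\pa_jF_i(s)\quad\mbox{on }(\R_+^*)^3.
$$
Thus, $B$ is the matrix $h''F'$.

\bigskip
\noindent{\bf Assumptions.} The data are subject to the following hypotheses.
\begin{enumerate}[label=(A\arabic*),leftmargin=12mm]
\item Diffusion: $f_i\in C^1(\R_+)$, $f_i(0)=0$, and $f_i'\ge\kappa_1$ for a constant
$\kappa_1>0$.
\item Cross diffusion: For $\{i,j\}=\{1,2\}$, we have $f_{ij}=s_ig_{ij}$ with a
nonnegative function $g_{ij}\in C^0(\R_+^2)\cap C^1((\R_+^*)^2)$, and
$\pa_if_{ij}\ge0$ on $(\R_+^*)^2$.
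\item Rates: $q_i\in C^1(\R_+)$, $q_i(0)=0$, $q_i'>0$ on $\R_+^*$, and
$q_i(s_0)\ge1$ at some point $s_0$.
\item Growth: $\big(q_1(s_1)+q_2(s_2)q_3(s_3)\big)/(1+P(s))\to0$ as $|s|\to\infty$
in $\R_+^3$.
\item Weak cross diffusion: $(B_{12}+B_{21})^2\le4(1-\delta)^2B_{11}B_{22}$ on
$(\R_+^*)^3$ for a constant $\delta\in(0,1)$.
\item Initial data: $u_i^I\in L^\infty(\Omega)$ and $u_i^I\ge\kappa_2$ for a constant
$\kappa_2>0$.
\end{enumerate}

\begin{remark}[Comparison of the assumptions]\label{rem.ass}\rm
Each hypothesis follows from the one with the same label in \cite{DDJ20}.
There, (A4) consists of three growth conditions, of which we keep only the first.
Condition (A5) in \cite{DDJ20} is a family of inequalities indexed by
$\eta\in[0,\eta_0]$. We keep only the case $\eta=0$, with the same $\delta$ and with
the factor $4$ in place of $2$.
\qed
\end{remark}

Given $G,g\in L^1(\Omega_T)$ and $v^I\in L^\infty(\Omega)$, we call $v\in L^2(\Omega_T)$
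a {\em very weak solution} to $\pa_tv=\Delta G+g$, $v(0)=v^I$, with no-flux boundary
condition, if
\begin{equation}\label{1.weak}
  -\int_{\Omega_T}v\,\pa_t\phi\,dxdt=\int_{\Omega_T}(G\Delta\phi+g\phi)dxdt
  +\int_\Omega v^I\phi(0)dx
\end{equation}
for all $\phi\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;W^{2,\infty}(\Omega))$ such that
$\na\phi\cdot\nu=0$ on $\pa\Omega$ and $\phi(T)=0$. Systems are understood equation by
equation. As in \cite{DDJ20}, the entropy production is measured by the functions
$$
  J_i(a)=\int_0^a\min\bigg\{1,\bigg(\frac{q_i'(y)f_i'(y)}{q_i(y)(1+q_i(y))}
  \bigg)^{1/2}\bigg\}dy,\quad a\ge0.
$$
Our first theorem contains \cite[Theorem 2]{DDJ20}.

\begin{theorem}[Global existence]\label{thm.ex}
Assume (A1)--(A6) and let $\eps>0$. Then \eqref{1.eq}--\eqref{1.bic} has a very weak
solution $u^\eps\in L^2(\Omega_T;\R_+^3)$, with
$F_i(u^\eps),Q_i(u^\eps)\in L^1(\Omega_T)$. For every $m>d/2$, we have
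$u_i^\eps\in C^0([0,T];H^m(\Omega)')$ and $u_i^\eps(0)=u_i^I$. Furthermore,
\begin{equation}\label{1.ent}
  \int_\Omega h(u^\eps(t))dx
  +\delta\sum_{i=1}^3\int_0^t\int_\Omega|\na J_i(u_i^\eps)|^2dxdr
  \le\int_\Omega h(u^I)dx
\end{equation}
for a.e.\ $t\in(0,T)$ and, with a constant $C$ independent of $\eps$,
\begin{equation}\label{1.unif}
  \int_{\Omega_T}P(u^\eps)dxdt\le C, \qquad
  \|R(u^\eps)\|_{L^1(\Omega_T)}\le C\sqrt\eps.
\end{equation}
\end{theorem}

The exceptional times in \eqref{1.ent} only reflect that $u^\eps(t)$ is defined as a
function for a.e.\ $t$. By weak lower semicontinuity, the inequality extends to every
time at which $u^\eps$ is weakly continuous in $L^1(\Omega)$.

To prove the theorem, we replace $\Delta$ by the bounded operator
$(e^{\tau\Delta}-\operatorname{Id})/\tau$ and apply the Picard--Lindel\"of theorem.
The duality estimate excludes blow-up, and the entropy inequality follows from the
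monotonicity of $F$ (Lemma \ref{lem.mono}). The entropy production shows that the
approximate solutions are close to their regularizations by the heat semigroup, which
are compact by Rellich's theorem (Lemma \ref{lem.comp}).

Our second theorem contains \cite[Theorem 3]{DDJ20}.

\begin{theorem}[Fast-reaction limit]\label{thm.fast}
Assume (A1)--(A6). Let $u^\eps$ be any nonnegative very weak solutions to
\eqref{1.eq}--\eqref{1.bic} that satisfy \eqref{1.ent} and \eqref{1.unif}.
Then every sequence $\eps\to0$ has a subsequence along which
$$
  u_i^\eps\to u_i\quad\mbox{strongly in }L^p(\Omega_T),\quad 1\le p<2,\ i=1,2,3.
$$
The limit $u\in L^2(\Omega_T;\R_+^3)$ satisfies $F_i(u)\in L^1(\Omega_T)$ and is a very
weak solution to \eqref{1.lim} with initial data $u_1^I+u_j^I$, the algebraic relation
holding a.e.\ in $\Omega_T$. Inequality \eqref{1.ent} holds with $u$ in place of $u^\eps$.
\end{theorem}

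This applies to the solutions of Theorem \ref{thm.ex}. It also applies to those
constructed in \cite{DDJ20}, which satisfy \eqref{1.unif} by Lemmas 6 and 10 of that
paper and Fatou's lemma. Two further hypotheses of \cite[Theorem 3]{DDJ20} are not
needed, namely $R(u^I)=0$ and the continuity on $\R_+^2$ of the functions
\begin{equation}\label{1.a}
  (s_2,s_3)\mapsto s_j^{-1}q_1^{-1}\big(q_2(s_2)q_3(s_3)\big),\quad j=2,3.
\end{equation}
Following \cite{BPR12,DDJ20}, we first prove the convergence of the sums
$u_1^\eps+u_j^\eps$. For this, Lemma \ref{lem.comp} can be used a second time.
The individual densities then converge because $R$ is strictly monotone in the direction
of the reaction.

Section \ref{sec.ex} contains the proof of Theorem \ref{thm.ex} and Section
\ref{sec.fast} that of Theorem \ref{thm.fast}. The appendix records the standard facts on
the heat semigroup and on initial traces that we use. No result of \cite{DDJ20}, or of
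any other paper on cross diffusion, enters the proofs.


\section{Proof of the existence theorem}\label{sec.ex}

From now on, (A1)--(A6) are in force. We note three of their consequences.
First, $F_i(s)\ge\kappa_1s_i$, so that $P(s)\ge\kappa_1|s|^2$. Moreover,
$|F(s)|\le P(s)/|s|$ for $s\ne0$. Together with (A4), this shows that for $1\le p<2$ and
every $\theta>0$, there is a constant $C_\theta$ with
\begin{equation}\label{2.dom}
  |s|^p+|F(s)|+q_1(s_1)+q_2(s_2)q_3(s_3)\le\theta P(s)+C_\theta
  \quad\mbox{for }s\in\R_+^3.
\end{equation}
Second, $h:\R_+^3\to(-\infty,\infty]$ is continuous, and it is bounded from below because
$\log q_i$ is negative near zero and nonnegative beyond $s_0$.
Third, $J_i$ is continuous and strictly increasing, with $0\le J_i(a)\le a$.

Let $S_\tau=e^{\tau\Delta}$ be the Neumann heat semigroup on $\Omega$. For $\tau>0$, its
kernel $p_\tau(x,y)$ is smooth on $\overline\Omega\times\overline\Omega$, symmetric, and
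nonnegative, and it satisfies $\int_\Omega p_\tau(x,y)dy=1$ and the Neumann condition
(see the appendix). We define
$$
  \Delta_\tau=\frac{S_\tau-\operatorname{Id}}{\tau}, \qquad
  E_\tau(z)=-\int_\Omega z\,\Delta_\tau z\,dx\quad\mbox{for }z\in L^2(\Omega).
$$
By the symmetry and the normalization of $p_\tau$,
\begin{equation}\label{2.ibp}
  -\int_\Omega z\,\Delta_\tau w\,dx=\frac{1}{2\tau}\int_\Omega\int_\Omega
  p_\tau(x,y)\big(z(x)-z(y)\big)\big(w(x)-w(y)\big)dxdy.
\end{equation}
In particular, $\Delta_\tau$ is symmetric and $E_\tau\ge0$. We also set $\Delta_0=\Delta$
and $E_0(z)=\int_\Omega|\na z|^2dx$, with $E_0(z)=\infty$ if $z\notin H^1(\Omega)$.
According to Lemma \ref{lem.heat},
\begin{equation}\label{2.E}
  E_\tau(z)\mbox{ increases to }E_0(z)\mbox{ as }\tau\mbox{ decreases to }0.
\end{equation}
For $\tau>0$, our approximate problem is
\begin{equation}\label{2.approx}
  \pa_tu_i=\Delta_\tau F_i(u)+Q_i(u),\qquad u_i(0)=u_i^I,\quad i=1,2,3.
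\end{equation}

\subsection{Solution of the approximate problem.}

The duality estimate goes back to \cite{PiSc97}. We derive it by the known device of
integrating the equation in time; see, e.g., \cite{LaPi17}. The pointwise upper and lower
bounds are obtained as in \cite{GaVe19} and \cite{DDD19}, respectively.

\begin{lemma}[Existence and duality estimate]\label{lem.approx}
Problem \eqref{2.approx} has a solution $u\in C^1([0,T];L^\infty(\Omega;\R^3))$ with
values in a compact subset of $(\R_+^*)^3$. It satisfies
$\int_{\Omega_T}P(u)dxdt\le C$, where $C$ does not depend on $\tau$ or $\eps$.
\end{lemma}

\begin{proof}
{\em Step 1: Local solution.}
The functions $F$ and $Q$ are of class $C^1$ on $(\R_+^*)^3$, and $\Delta_\tau$ is bounded
on $L^\infty(\Omega)$. Hence, the right-hand side of \eqref{2.approx} is bounded and
Lipschitz continuous on each set $\{u\in L^\infty(\Omega;\R^3):a\le u_i\le b\}$ with
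$0<a<b$. By (A6) and the Picard--Lindel\"of theorem, there is a local solution, and it can
be continued as long as it stays in one such set. It is therefore enough to prove the
bounds on an arbitrary interval of existence $[0,t]\subset[0,T]$, with constants
independent of $t$.

{\em Step 2: Duality estimate.}
Let $\omega=(2,1,1)$, $v=\omega\cdot u$, $G=\omega\cdot F(u)$, and $W(t)=\int_0^tG\,dr$.
These three functions are nonnegative. Since $\omega\cdot Q=0$,
\begin{equation}\label{2.v}
  v(t)=v(0)+\Delta_\tau W(t).
\end{equation}
We multiply by $G=\pa_tW$ and integrate. With $M=\|v(0)\|_{L^\infty(\Omega)}$, this gives
$$
  \int_0^t\int_\Omega vG\,dxdr+\frac12E_\tau(W(t))
  =\int_0^t\int_\Omega v(0)G\,dxdr\le M\int_0^t\int_\Omega G\,dxdr.
$$
Let $G^*=\max\{\omega\cdot F(s):s\in\R_+^3,\ \omega\cdot s\le2M\}$. Distinguishing
$v>2M$ from $v\le2M$, we see that $MG\le\frac12vG+MG^*$. Consequently,
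\begin{equation}\label{2.dual}
  \int_0^t\int_\Omega vG\,dxdr\le2MG^*|\Omega_T|, \qquad
  \int_\Omega W(t)dx=\int_0^t\int_\Omega G\,dxdr\le2G^*|\Omega_T|.
\end{equation}
As $P(u)\le vG$, the first inequality is the claimed integral bound.

{\em Step 3: Pointwise bounds.}
From \eqref{2.v} and \eqref{2.dual}, we obtain
$$
  u_i\le v\le M+\tau^{-1}S_\tau W\le M+2\tau^{-1}G^*|\Omega_T|\max p_\tau=:b.
$$
By (A1)--(A3), $F_i(s)$ and $q_i(s_i)$ are bounded by a multiple of $s_i$ on $[0,b]^3$.
Since $-\eps Q_1\le q_1$ and $-\eps Q_2=-\eps Q_3\le q_2q_3$, there is a constant
$K=K(\tau,\eps)$ with $\tau^{-1}F_i(s)-Q_i(s)\le Ks_i$ on this cube.
Dropping the term $\tau^{-1}S_\tau F_i(u)\ge0$ in \eqref{2.approx}, we find
$\pa_tu_i\ge-Ku_i$. Thus, $u_i\ge\kappa_2e^{-KT}$.
\end{proof}

\subsection{Entropy estimate for the approximate problem.}

In view of \eqref{2.ibp}, we have to compare $h'$ and $F$ at two states that may be far
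apart, whereas (A5) is a condition on derivatives. We join the states by a path that is
straight in the entropy variables $h'(s)$. Such paths are classical in the construction
of entropy-conservative numerical fluxes \cite{Tad87}. For related discrete chain rules
in cross diffusion, see \cite{HJP26,JuZu23}.

\begin{lemma}[Monotonicity in the entropy variables]\label{lem.mono}
For all $a,b\in(\R_+^*)^3$,
$$
  \big(h'(b)-h'(a)\big)\cdot\big(F(b)-F(a)\big)
  \ge\delta\sum_{i=1}^3\big(J_i(b_i)-J_i(a_i)\big)^2.
$$
\end{lemma}

\begin{proof}
The only off-diagonal entries of $B$ that can be nonzero are $B_{12}$ and $B_{21}$.
By (A5), we have
$|(B_{12}+B_{21})\xi_1\xi_2|\le(1-\delta)(B_{11}\xi_1^2+B_{22}\xi_2^2)$, and by (A2),
$B_{ii}\ge q_i'f_i'/q_i\ge(J_i')^2$. Hence,
\begin{equation}\label{2.B}
  \xi\cdot B(s)\xi\ge\delta\sum_{i=1}^3J_i'(s_i)^2\xi_i^2
  \quad\mbox{for }s\in(\R_+^*)^3,\ \xi\in\R^3.
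\end{equation}
Each function $\log q_i$ is a $C^1$-diffeomorphism from $\R_+^*$ onto an interval.
Therefore, the relation
$$
  h'(\gamma(r))=(1-r)h'(a)+rh'(b),\quad 0\le r\le1,
$$
defines, component by component, a $C^1$ path $\gamma$ from $a$ to $b$ in $(\R_+^*)^3$.
It satisfies $h''(\gamma)\gamma'=h'(b)-h'(a)$. By \eqref{2.B},
\begin{align*}
  \big(h'(b)-h'(a)\big)\cdot\big(F(b)-F(a)\big)
  &=\int_0^1\big(h''(\gamma)\gamma'\big)\cdot\big(F'(\gamma)\gamma'\big)dr \\
  &=\int_0^1\gamma'\cdot B(\gamma)\gamma'\,dr
  \ge\delta\sum_{i=1}^3\int_0^1\Big(\frac{d}{dr}J_i(\gamma_i)\Big)^2dr,
\end{align*}
and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Entropy inequality]\label{lem.ent}
The solution from Lemma \ref{lem.approx} satisfies
\begin{equation}\label{2.ent}
  \int_\Omega h(u(t))dx+\delta\sum_{i=1}^3\int_0^tE_\tau(J_i(u_i))dr
  \le\int_\Omega h(u^I)dx
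\end{equation}
for $t\in[0,T]$, and $\|R(u)\|_{L^1(\Omega_T)}\le C\sqrt\eps$ with $C$ independent of
$\tau$ and $\eps$.
\end{lemma}

\begin{proof}
Write $q_i$ for $q_i(u_i)$ and set $D=(q_1-q_2q_3)(\log q_1-\log(q_2q_3))\ge0$, so that
$h'(u)\cdot Q(u)=-D/\eps$. Since $u$ stays in a compact subset of $(\R_+^*)^3$, the chain
rule applies. Together with \eqref{2.ibp} and Lemma \ref{lem.mono}, it gives
$$
  \frac{d}{dt}\int_\Omega h(u)dx+\frac1\eps\int_\Omega D\,dx
  =\int_\Omega h'(u)\cdot\Delta_\tau F(u)dx
  \le-\delta\sum_{i=1}^3E_\tau(J_i(u_i)).
$$
Integration in time yields \eqref{2.ent} and, $h$ being bounded from below,
$\|D\|_{L^1(\Omega_T)}\le C\eps$. The inequality
$|\log\alpha-\log\beta|\ge|\alpha-\beta|/(\alpha+\beta)$ for $\alpha,\beta>0$ shows that
$R(u)^2\le(q_1+q_2q_3)D$. By \eqref{2.dom} and Lemma \ref{lem.approx}, we conclude that
\[
  \|R(u)\|_{L^1(\Omega_T)}^2\le\|q_1+q_2q_3\|_{L^1(\Omega_T)}\|D\|_{L^1(\Omega_T)}
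  \le C\eps. \qedhere
\]
\end{proof}

\subsection{Compactness.}

The next two lemmas serve for both limits $\tau\to0$ and $\eps\to0$. For this reason,
the value $\tau_n=0$ is allowed. We call a sequence $(\tau_n,u^n)$ {\em admissible} if
\begin{itemize}[leftmargin=8mm]
\item $\tau_n\ge0$ and $\tau_n\to0$;
\item $u^n\in L^2(\Omega_T;\R_+^3)$ and $\sup_n\int_{\Omega_T}P(u^n)dxdt<\infty$;
\item $u^n$ satisfies \eqref{2.ent} with $\tau=\tau_n$ for a.e.\ $t\in(0,T)$.
\end{itemize}
Since $P(s)\ge\kappa_1|s|^2$, \eqref{2.dom} holds, and $h$ is bounded from below, an
admissible sequence satisfies, uniformly in $n$,
\begin{equation}\label{2.bounds}
  \|u^n\|_{L^2(\Omega_T)}+\|F(u^n)\|_{L^1(\Omega_T)}
  +\sum_{i=1}^3\int_0^TE_{\tau_n}(J_i(u_i^n))dt\le C.
\end{equation}
The first lemma takes the place of the Aubin--Lions lemma. Its first step is in the spirit
of the compactness criterion in \cite{BBM01}.

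\begin{lemma}[Compactness]\label{lem.comp}
Let $(\tau_n,u^n)$ be admissible, let $c\in\R^3$, and set $v^n=c\cdot u^n$. Suppose that
$\pa_tv^n=\Delta_{\tau_n}G^n+g^n$ in the sense of \eqref{1.weak}, with $\Delta_{\tau_n}$
in place of $\Delta$, where $(G^n)$ and $(g^n)$ are bounded in $L^1(\Omega_T)$.
Then a subsequence of $(v^n)$ converges in $L^1(\Omega_T)$ and a.e.
\end{lemma}

\begin{proof}
{\em Step 1: $v^n$ is close to $S_\rho v^n$.}
Let $\theta>0$. The set of all $(a,b)\in\R_+^2$ with $|a-b|\ge\theta(1+a^2+b^2)$ is
compact, and $J_i(a)\neq J_i(b)$ on this set. Hence, there is a constant $C_\theta$ with
$$
  |a-b|\le\theta(1+a^2+b^2)+C_\theta\big(J_i(a)-J_i(b)\big)^2
  \quad\mbox{for all }a,b\ge0.
$$
Let $\rho>0$. We insert $a=u_i^n(x,t)$ and $b=u_i^n(y,t)$, multiply by $p_\rho(x,y)$,
and integrate, using \eqref{2.ibp}:
\begin{align*}
  \|u_i^n-S_\rho u_i^n\|_{L^1(\Omega_T)}
  &\le\int_0^T\int_\Omega\int_\Omega p_\rho(x,y)|u_i^n(x,t)-u_i^n(y,t)|dxdydt \\
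  &\le\theta\big(|\Omega_T|+2\|u_i^n\|_{L^2(\Omega_T)}^2\big)
  +2\rho C_\theta\int_0^TE_\rho(J_i(u_i^n))dt.
\end{align*}
As soon as $\tau_n\le\rho$, we have $E_\rho\le E_{\tau_n}$ by \eqref{2.E}, and then
\eqref{2.bounds} bounds the right-hand side by $C(\theta+\rho C_\theta)$.
Since $\theta$ is arbitrary,
\begin{equation}\label{2.close}
  \lim_{\rho\to0}\limsup_{n\to\infty}\|v^n-S_\rho v^n\|_{L^1(\Omega_T)}=0.
\end{equation}

{\em Step 2: $(S_\rho v^n)$ is relatively compact for fixed $\rho>0$.}
The kernel $p_\rho$ is smooth, so $S_\rho v^n$ and $\na S_\rho v^n$ are bounded in
$L^1(\Omega_T)$. For $x\in\Omega$ and $\chi\in C_c^\infty(0,T)$, we may use
$(y,t)\mapsto p_\rho(x,y)\chi(t)$ as a test function. This shows that, in the sense of
distributions,
$$
  \pa_tS_\rho v^n(x,t)=\int_\Omega\Big(G^n(y,t)\,[\Delta_{\tau_n}p_\rho(x,\cdot)](y)
  +g^n(y,t)p_\rho(x,y)\Big)dy.
$$
By Lemma \ref{lem.heat}, $|\Delta_{\tau_n}p_\rho(x,\cdot)|\le\max|\Delta_yp_\rho|$.
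Thus, $(S_\rho v^n)$ is bounded in $W^{1,1}(\Omega_T)$ and, by Rellich's theorem,
relatively compact in $L^1(\Omega_T)$.

We choose a diagonal subsequence along which $(S_{1/k}v^n)_n$ converges for every
integer $k\ge1$. By \eqref{2.close}, $(v^n)$ is a Cauchy sequence in $L^1(\Omega_T)$ along
it, and a further subsequence converges a.e.
\end{proof}

\begin{lemma}[Nonlinear terms and entropy in the limit]\label{lem.lim}
Let $(\tau_n,u^n)$ be admissible and let $u^n\to u$ a.e.\ in $\Omega_T$. Then
$u^n\to u$ weakly in $L^2(\Omega_T)$ and strongly in $L^p(\Omega_T)$ for $1\le p<2$, and
$$
  F(u^n)\to F(u),\quad R(u^n)\to R(u)\quad\mbox{strongly in }L^1(\Omega_T).
$$
Moreover, $u$ satisfies \eqref{1.ent} for a.e.\ $t\in(0,T)$.
\end{lemma}

\begin{proof}
By \eqref{2.dom}, the integral of $|u^n|^p+|F(u^n)|+|R(u^n)|$ over a measurable set
$A\subset\Omega_T$ is at most $C\theta+C_\theta|A|$. These functions are therefore
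uniformly integrable, and Vitali's theorem gives the strong convergences.
The weak convergence then follows from \eqref{2.bounds}.

For a.e.\ $t$, we have $u^n(t)\to u(t)$ a.e.\ in $\Omega$, and \eqref{2.ent} holds for all
$n$. Fix such a time and $\rho>0$. For large $n$, \eqref{2.E} allows us to replace
$E_{\tau_n}$ by $E_\rho$ in \eqref{2.ent}. By \eqref{2.ibp}, $E_\rho$ is an integral with
nonnegative integrand, and $h$ is continuous and bounded from below.
Hence, Fatou's lemma yields
$$
  \int_\Omega h(u(t))dx+\delta\sum_{i=1}^3\int_0^tE_\rho(J_i(u_i))dr
  \le\int_\Omega h(u^I)dx.
$$
Letting $\rho\to0$, we obtain \eqref{1.ent} from \eqref{2.E} and monotone convergence.
\end{proof}

\subsection{Limit $\tau\to0$.}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
Fix $\eps>0$ and let $u^n$ solve \eqref{2.approx} with $\tau_n=1/n$.
By Lemmas \ref{lem.approx} and \ref{lem.ent}, the sequence $(\tau_n,u^n)$ is admissible
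and $(Q(u^n))$ is bounded in $L^1(\Omega_T)$. Since $\Delta_{\tau_n}$ is symmetric, every
test function $\phi$ as in \eqref{1.weak} satisfies
\begin{equation}\label{2.weak}
  -\int_{\Omega_T}u_i^n\pa_t\phi\,dxdt
  =\int_{\Omega_T}\big(F_i(u^n)\Delta_{\tau_n}\phi+Q_i(u^n)\phi\big)dxdt
  +\int_\Omega u_i^I\phi(0)dx.
\end{equation}
Lemma \ref{lem.comp}, applied to each component, provides a subsequence that converges
a.e.\ to a function $u^\eps$ with values in $\R_+^3$. Thus, Lemma \ref{lem.lim} applies.

By Lemma \ref{lem.heat} and dominated convergence in time, $\Delta_{\tau_n}\phi$ is bounded
in $L^\infty(\Omega_T)$ and converges to $\Delta\phi$ in $L^2(\Omega_T)$, hence weakly* in
$L^\infty(\Omega_T)$. We can therefore pass to the limit in each term of \eqref{2.weak},
and $u^\eps$ is a very weak solution. Inequality \eqref{1.ent} is part of Lemma
\ref{lem.lim}. The bounds \eqref{1.unif} follow from Lemmas \ref{lem.approx} and
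\ref{lem.ent} by Fatou's lemma. The continuity in $H^m(\Omega)'$ and the initial condition
hold for every nonnegative very weak solution; see Lemma \ref{lem.trace}.
\end{proof}


\section{Proof of the fast-reaction limit}\label{sec.fast}

\begin{proof}[Proof of Theorem \ref{thm.fast}]
Let $\eps_n\to0$ and $u^n=u^{\eps_n}$. By \eqref{1.ent} and \eqref{1.unif}, this sequence
is admissible with $\tau_n=0$. Adding the equations for $u_1^n$ and $u_j^n$ removes the
reaction:
\begin{equation}\label{3.sum}
  \pa_t(u_1^n+u_j^n)=\Delta\big(F_1(u^n)+F_j(u^n)\big),\quad j=2,3,
\end{equation}
in the very weak sense. By Lemma \ref{lem.comp} and the second bound in \eqref{1.unif},
there are $v_2,v_3\in L^1(\Omega_T)$ and a subsequence such that
\begin{equation}\label{3.ae}
  u_1^n+u_2^n\to v_2,\qquad u_1^n+u_3^n\to v_3,\qquad R(u^n)\to0
  \qquad\mbox{a.e.\ in }\Omega_T.
\end{equation}

Fix a point $(x,t)$ at which \eqref{3.ae} holds with finite limits. The sequence
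$(u^n(x,t))$ is bounded, since its components are nonnegative. Any two of its accumulation
points $a,b\in\R_+^3$ satisfy
$$
  a_1+a_2=b_1+b_2,\qquad a_1+a_3=b_1+b_3,\qquad R(a)=R(b)=0.
$$
If $a_1>b_1$, then $a_2<b_2$ and $a_3<b_3$, and (A3) leads to the contradiction
$$
  q_1(a_1)>q_1(b_1)=q_2(b_2)q_3(b_3)\ge q_2(a_2)q_3(a_3)=q_1(a_1).
$$
The case $a_1<b_1$ is symmetric, so $a=b$. Hence, $(u^n)$ converges a.e.\ to a function $u$
with $R(u)=0$. Lemma \ref{lem.lim} now gives the convergence in $L^p(\Omega_T)$ and the
entropy inequality. It also gives $u^n\rightharpoonup u$ in $L^2(\Omega_T)$ and
$F(u^n)\to F(u)$ in $L^1(\Omega_T)$, so that the very weak form of \eqref{3.sum} passes
to the limit.
\end{proof}

\begin{remark}[Example]\label{rem.ex}\rm
Let $\alpha>0$ and
$$
  q_1(a)=a^2,\quad q_2(a)=q_3(a)=a,\quad f_i(a)=a+a^2,\quad
  f_{12}=\alpha s_1s_2,\quad f_{21}=2\alpha s_1s_2.
$$
Then (A1)--(A3) are clear, and (A4) holds since $P(s)\ge|s|^3$. We compute
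$B_{12}=B_{21}=2\alpha$ and
$$
  B_{11}B_{22}\ge\Big(4+2\alpha\frac{s_2}{s_1}\Big)\Big(2+2\alpha\frac{s_1}{s_2}\Big)
  \ge8+4\alpha^2,
$$
so (A5) holds with $(1-\delta)^2=\alpha^2/(2+\alpha^2)$. Both theorems therefore apply for
every $\alpha>0$. This example is not covered by \cite[Theorem 3]{DDJ20}, because the
function \eqref{1.a} with $j=2$ equals $(s_3/s_2)^{1/2}$.
\qed
\end{remark}


\begin{appendix}
\section{Auxiliary results}

Let $(e_k)$ be an orthonormal basis of $L^2(\Omega)$ consisting of Neumann eigenfunctions,
$-\Delta e_k=\mu_ke_k$ with $\mu_k\ge0$. The heat semigroup is strongly continuous on
$L^2(\Omega)$, and for $\tau>0$ it is given by
$$
  S_\tau z(x)=\int_\Omega p_\tau(x,y)z(y)dy,\qquad
  p_\tau(x,y)=\sum_ke^{-\tau\mu_k}e_k(x)e_k(y).
$$
We use the following classical facts; see, e.g., \cite{Ito92}. Since $\pa\Omega$ is smooth,
the series converges in $C^\infty(\overline\Omega\times\overline\Omega)$. Thus, $p_\tau$ is
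smooth and symmetric and satisfies the Neumann condition in each variable.
The maximum principle gives $p_\tau\ge0$, and $S_\tau1=1$ gives
$\int_\Omega p_\tau(x,y)dy=1$. In particular, $S_\tau$ is a contraction on
$L^\infty(\Omega)$.

The forms $E_\tau$ are the usual approximating forms from the theory of Dirichlet forms
\cite[Section 1.3]{FOT11}. We include the proof of the two properties that we need.

\begin{lemma}[Difference quotients of the heat semigroup]\label{lem.heat}
Property \eqref{2.E} holds for every $z\in L^2(\Omega)$.
If $\phi\in W^{2,\infty}(\Omega)$ and $\na\phi\cdot\nu=0$ on $\pa\Omega$, then
$\|\Delta_\tau\phi\|_{L^\infty(\Omega)}\le\|\Delta\phi\|_{L^\infty(\Omega)}$ for all
$\tau\ge0$, and $\Delta_\tau\phi\to\Delta\phi$ in $L^2(\Omega)$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Let $z_k=\int_\Omega ze_kdx$. As $H^1(\Omega)$ is the form domain of the Neumann Laplacian,
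$E_0(z)=\sum_k\mu_kz_k^2$ in $[0,\infty]$. For $\tau>0$,
$$
  E_\tau(z)=\sum_k\frac{1-e^{-\tau\mu_k}}{\tau}z_k^2
  =\sum_k\mu_kz_k^2\int_0^1e^{-r\tau\mu_k}dr,
$$
and \eqref{2.E} follows by monotone convergence. The function $\phi$ lies in the domain of
the Neumann Laplacian, so $\Delta_\tau\phi=\int_0^1S_{r\tau}\Delta\phi\,dr$.
The remaining claims follow from the contraction property in $L^\infty(\Omega)$ and the
strong continuity in $L^2(\Omega)$.
\end{proof}

\begin{lemma}[Initial trace]\label{lem.trace}
Let $v\ge0$ satisfy \eqref{1.weak} and let $m>d/2$. After a modification on a null set of
times, $v\in C^0([0,T];H^m(\Omega)')$ and $v(0)=v^I$.
\end{lemma}

\begin{proof}
The functions $\psi\in C^\infty(\overline\Omega)$ with $\na\psi\cdot\nu=0$ on $\pa\Omega$
form an algebra that contains the constants and separates points. They are therefore dense
in $C^0(\overline\Omega)$. For such $\psi$, test functions of the form $\psi(x)\chi(t)$
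show that
$$
  \int_\Omega v(t)\psi\,dx=\ell_t(\psi):=\int_\Omega v^I\psi\,dx
  +\int_0^t\int_\Omega(G\Delta\psi+g\psi)dxdr\quad\mbox{for a.e.\ }t.
$$
The choice $\psi=1$ gives $v\in L^\infty(0,T;L^1(\Omega))$. Hence,
$|\ell_t(\psi)|\le C\max|\psi|$ for a.e.\ $t$ and, by continuity, for all $t$.
By density, $t\mapsto\ell_t$ extends to a bounded and weakly* continuous curve in
$C^0(\overline\Omega)'$. It satisfies $\ell_0=v^I$ and, since $C^0(\overline\Omega)$ is
separable, $\ell_t=v(t)$ for a.e.\ $t$. The embedding
$H^m(\Omega)\hookrightarrow C^0(\overline\Omega)$ is compact, so this curve is continuous
in the norm of $H^m(\Omega)'$.
\end{proof}

\end{appendix}


\begin{thebibliography}{99}

\bibitem{BMM21} V.~Bansaye, A.~Moussa, and F.~Mu\~noz-Hern\'andez. Stability of a
cross-diffusion system and approximation by repulsive random walks: a duality approach.
arXiv:2109.07146, 2021.

\bibitem{BPR12} D.~Bothe, M.~Pierre, and G.~Rolland. Cross-diffusion limit for a
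reaction-diffusion system with fast reversible reaction.
{\em Commun. Partial Differ. Equ.} 37 (2012), 1940--1966.

\bibitem{BBM01} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces.
In: {\em Optimal Control and Partial Differential Equations}, IOS Press, Amsterdam, 2001,
439--455.

\bibitem{DDD19} E.~S.~Daus, L.~Desvillettes, and H.~Dietert. About the entropic structure
of detailed balanced multi-species cross-diffusion equations.
{\em J. Differ. Equ.} 266 (2019), 3861--3882.

\bibitem{DDJ20} E.~S.~Daus, L.~Desvillettes, and A.~J\"ungel. Cross-diffusion systems and
fast-reaction limits. {\em Bull. Sci. Math.} 159 (2020), 102824.
Statement numbers refer to arXiv:1710.03590.

\bibitem{DLMT15} L.~Desvillettes, T.~Lepoutre, A.~Moussa, and A.~Trescases. On the entropic
structure of reaction-cross diffusion systems.
{\em Commun. Partial Differ. Equ.} 40 (2015), 1705--1747.

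\bibitem{DiMo21} H.~Dietert and A.~Moussa. Persisting entropy structure for nonlocal
cross-diffusion systems. arXiv:2101.02893, 2021.

\bibitem{FOT11} M.~Fukushima, Y.~Oshima, and M.~Takeda. {\em Dirichlet Forms and Symmetric
Markov Processes}. Second edition, De Gruyter, Berlin, 2011.

\bibitem{GaVe19} G.~Galiano and J.~Velasco. Well-posedness of a cross-diffusion population
model with nonlocal diffusion. arXiv:1905.04004, 2019.

\bibitem{GaVe21} G.~Galiano and J.~Velasco. Convergence of solutions of a rescaled
evolution nonlocal cross-diffusion problem to its local diffusion counterpart.
arXiv:2110.10636, 2021.

\bibitem{HJP26} P.~Hirvonen, A.~J\"ungel, and A.~Pollino. Superlinear nonlocal diffusion
systems for multispecies populations: well-posedness and discrete chain rules.
arXiv:2609.09921, 2026.

\bibitem{Ito92} S.~It\^o. {\em Diffusion Equations}. Amer. Math. Soc., Providence, 1992.

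\bibitem{JuZu23} A.~J\"ungel and A.~Zurek. A discrete boundedness-by-entropy method for
finite-volume approximations of cross-diffusion systems.
{\em IMA J. Numer. Anal.} 43 (2023), 560--589.

\bibitem{LaPi17} E.~H.~Laamri and M.~Pierre. Global existence for reaction-diffusion
systems with nonlinear diffusion and control of mass.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 571--591.

\bibitem{LeMo17} T.~Lepoutre and A.~Moussa. Entropic structure and duality for multiple
species cross-diffusion systems. {\em Nonlinear Anal.} 159 (2017), 298--315.

\bibitem{PiSc97} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with
dissipation of mass. {\em SIAM J. Math. Anal.} 28 (1997), 259--269.

\bibitem{Tad87} E.~Tadmor. The numerical viscosity of entropy stable schemes for systems of
conservation laws.~I. {\em Math. Comp.} 49 (1987), 91--103.

\end{thebibliography}

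\end{document}
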